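\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Mon}{\mathrm{Mon}}

\begin{document}
\baselineskip13pt

\title[Free actions of large rank]{Free actions of large rank on products of real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $s\geq 1$, we construct a free smooth action of $(\bbZ/2)^{s^4}$ on a product of $4s^3$ real projective spaces. The largest rank of an elementary abelian $2$-group acting freely on a product of $k$ real projective spaces is therefore at least of order $k^{4/3}$, and it is at most of order $k^2$. For actions that are trivial on mod-$2$ cohomology, the largest rank is $2k$. Thus, without that hypothesis, the bound conjectured by Cusick and proved by Yal\c c\i n fails by a power of $k$.
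\end{abstract}

\maketitle

\section{Introduction}

A basic problem in transformation groups is to determine the largest $r$ for which $(\bbZ/p)^r$ acts freely on a given space. For a product of standard manifolds, one usually expects the answer to be the sum of the answers for the factors. The best known instance is the rank conjecture, which predicts that $r\leq k$ for a product of $k$ spheres. After the work of Carlsson \cite{Carlsson-1982}, Adem and Browder \cite{AdBr-1988}, Hanke \cite{Hanke-2009} and others, the case $p=2$ was recently settled by VandeBogert \cite{VandeBogert-2026}.

The corresponding problem for real projective spaces goes back to Cusick \cite{Cusick-1983}. The largest rank of an elementary abelian $2$-group acting freely on $\bbR P^n$ is
\[
\mu(n)=\begin{cases} 0 & \text{if $n$ is even},\\ 1 & \text{if } n\equiv 1 \pmod 4,\\ 2 & \text{if } n\equiv 3\pmod 4.\end{cases}
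\]
Cusick conjectured that these numbers add up on products, provided that the action on mod-$2$ cohomology is trivial. Following the partial results in \cite{Cusick-1983} and \cite{Yalcin-2000}, Yal\c c\i n proved the following.

\begin{theorem}[Yal\c c\i n \cite{Yalcin-2025}]\label{thm:Yalcin}
Let $X\simeq \prod_{i=1}^k \bbR P^{n_i}$ be a finite-dimensional free $(\bbZ/2)^r$-CW-complex. If the action on $H^*(X;\bbF_2)$ is trivial, then $r\leq \sum_{i=1}^k\mu(n_i)$. In particular, $r\leq 2k$.
\end{theorem}

When all the $n_i$ are equal, the hypothesis on the cohomology is unnecessary, by a theorem of Adem and Yal\c c\i n \cite{AdYa-1999}. The following question is raised at the end of \cite{Yalcin-2025}.

\begin{question}\label{que:Main}
Does the inequality in Theorem \ref{thm:Yalcin} hold for all free actions?
\end{question}

We show that it does not, and that for general free actions the rank can exceed $k$ by a power of $k$.

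\begin{theorem}\label{thm:Main}
For every $s\geq 1$, the group $G=(\bbZ/2)^{s^4}$ acts freely and smoothly on a product
\[
X=\bbR P^{n_1}\times\cdots\times \bbR P^{n_k},\qquad k=4s^3.
\]
The action can be chosen so that it is trivial on $H^*(X;\bbQ)$, and so that $(g-1)(h-1)=0$ on $H_1(X;\bbF_2)$ for all $g,h\in G$.
\end{theorem}

Here $X$ is the standard smooth product. The dimensions $n_i$ are produced by the construction, and we do not estimate them.

Let $F(k)$ be the largest $r$ such that some finite free $(\bbZ/2)^r$-CW-complex is homotopy equivalent to a product of $k$ real projective spaces. Theorem \ref{thm:Main} gives the lower bound below. The upper bound is a short consequence of VandeBogert's theorem.

\begin{corollary}\label{cor:Growth}
For every $k\geq 1$,
\[
\bigl\lfloor (k/4)^{1/3}\bigr\rfloor^4\ \leq\ F(k)\ \leq\ k^2/4+2k.
\]
\end{corollary}

We do not determine the exact order of growth of $F(k)$.

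The action is built one factor at a time. We work on the universal cover $Y$, which is a product of spheres acted on by an extension $\Gamma$ of $G$. There are two kinds of steps. A step of the first kind starts with a class $\alpha\in H^2(\Gamma;\bbF_2)$ and removes all isotropy groups on which $\alpha$ is nonzero. For $G=(\bbZ/2)^r$, about $2r/s$ such steps, applied to suitable quadratic forms on $G$, bring the rank of the isotropy groups down to $s$. By the Chevalley--Warning theorem, quadratic forms on $G$ cannot produce a free action in fewer than $r/2$ steps.

A step of the second kind replaces $\Gamma$ by $\Gamma\times\bbZ/2$ and controls the values of the new homomorphism $w:\Gamma\times \bbZ/2\to\bbF_2$ on the isotropy groups. If those groups have rank at most one, we can make $w$ agree on them with an \emph{arbitrary function} $G\to\bbF_2$. This is how we get around the Chevalley--Warning theorem. We regard the elements of $G$ as $m\times m$ matrices, where $m=\lceil\sqrt r\,\rceil$, and use $m$ steps to attach to each $g\neq 0$ a vector $w(g)$ with $g\cdot w(g)\neq 0$. The coordinates of $g\cdot w$ are $m$ classes of degree two, and $m$ steps of the first kind then make the action free.

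If the isotropy groups have rank at most $s$, then $s-1$ preliminary steps produce a normal subgroup of index $2^{s-1}$ that meets each of them in rank at most one. We apply the same argument to this subgroup. The rank drops by one at the cost of $2m+s-1$ factors. The total number of factors is about $2r/s+2s\sqrt r$, and we take $s=r^{1/4}$.

Several ingredients come from earlier work. The counting argument for quadratic forms is a version of Ol'shanskii's \cite{Olshanskii-1978}, which was brought into this subject in \cite{AdYa-1999}. Reducing isotropy by passing to sphere bundles or spherical fibrations is the method of Adem and Smith \cite{AdSm-2001} and of \"Unl\"u and Yal\c c\i n \cite{UnYa-2012}, \cite{UnYa-2013}. In particular, the reduced regular representation is used in \cite{UnYa-2013} to lower the rank of elementary abelian isotropy groups. Equivariant vector bundles with prescribed fibers are constructed in \cite{LuOl-2001} and \cite{UnYa-2012}. We prove the version we need directly, since we must also ensure that the quotient of $Y$ remains a product.

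The steps of the first kind are described in Section \ref{sect:Towers}, and those of the second kind in Sections \ref{sect:Bundles} and \ref{sect:Reduction}. The results above are proved in Section \ref{sect:MainThm}.


\section{Actions on the universal cover}\label{sect:Towers}

Throughout the paper, $G=(\bbZ/2)^r$. Vector bundles and representations are complex. We write $N\xi$ for the direct sum of $N$ copies of a bundle $\xi$, and $S(\xi)$ for its sphere bundle with respect to an invariant Hermitian metric.

\begin{definition}\label{def:Tower}
A \emph{$G$-tower of length $k$} is a pair $(\Gamma,Y)$ with the following structure.
\begin{enumerate}
\item $\Gamma$ is a finite group with a surjection $\pi:\Gamma\to G$ whose kernel $V$ is identified with $(\bbZ/2)^k$.
\item $Y$ is a smooth $\Gamma$-manifold that is $V$-equivariantly diffeomorphic to $S^{n_1}\times\cdots\times S^{n_k}$ for some $n_i\geq 2$. Here the $i$-th generator of $V$ acts antipodally on the $i$-th sphere and trivially on the other spheres.
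\end{enumerate}
\end{definition}

The pair $(G,\mathrm{pt})$ is a tower of length zero. A tower gives a smooth $G$-action on $X=Y/V\cong\prod_{i=1}^k\bbR P^{n_i}$.

Let $\cF(Y)$ be the family of subgroups $H\leq\Gamma$ with $Y^H\neq\emptyset$. Since $V$ acts freely, $\pi$ is injective on each $H\in\cF(Y)$. In particular, every member of $\cF(Y)$ is elementary abelian. The \emph{isotropy rank} of the tower is the largest rank of a member of $\cF(Y)$. If it is zero, then $\Gamma$ acts freely on $Y$, and hence $G$ acts freely on $X$.

An \emph{extension} of $(\Gamma,Y)$ by $d$ factors is a tower $(\Gamma',Y')$ of length $k+d$, together with a surjection $\Gamma'\to\Gamma$ over $G$ and an equivariant map $Y'\to Y$. We often use the following observation:
\begin{equation}\label{eqn:Inherit}
\text{each member of $\cF(Y')$ maps isomorphically onto a member of $\cF(Y)$.}
\end{equation}
All our extensions come from the next lemma.

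\begin{lemma}\label{lem:AddFactor}
Let $(\Gamma,Y)$ be a $G$-tower, and let $1\to Z\to\Gamma'\to\Gamma\to 1$ be a central extension by $Z=\{\pm1\}$ that splits over $V$. Let $\xi$ be a smooth $\Gamma'$-vector bundle of positive rank over $Y$, on which $Z$ acts by scalar multiplication. Suppose that $\xi$ is stably trivial as a nonequivariant bundle. Then there is an $N\geq 1$ such that $(\Gamma',S(N\xi))$ is an extension of $(\Gamma,Y)$ by one factor.
\end{lemma}

\begin{proof}
A splitting over $V$ identifies the kernel of $\Gamma'\to G$ with $V\times Z$, and makes $\xi$ a $V$-bundle. Since $V$ acts freely on $Y$, this bundle is the pullback of $\bar\xi=\xi/V$ over $X=Y/V$. Let $d$ be its rank.

The map $H^*(X;\bbQ)\to H^*(Y;\bbQ)$ is injective, so the Chern character of $[\bar\xi]-d$ vanishes. Thus $[\bar\xi]-d$ has finite order in $K(X)$. Choose a multiple $N$ of this order with $N\geq \dim X+2$. Then $N\bar\xi$ is stably trivial and its rank exceeds $\dim X$, so it is trivial. Pulling back a smooth unitary trivialization, we obtain a diffeomorphism
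\[
S(N\xi)\cong Y\times S^{2Nd-1}.
\]
Under it, $V$ acts only on the first factor and $Z$ acts antipodally on the second.
\end{proof}

\begin{lemma}\label{lem:KillClass}
Let $(\Gamma,Y)$ be a $G$-tower, and let $\alpha\in H^2(\Gamma;\bbF_2)$ satisfy $\res^\Gamma_V\alpha=0$. There is an extension $(\Gamma',Y')$ by one factor such that $\res^\Gamma_H\alpha=0$ whenever $H$ is the image of a member of $\cF(Y')$.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be the central extension of $\Gamma$ classified by $\alpha$. It splits over $V$. Let $W$ be the representation of $\Gamma'$ induced from the nontrivial character of $Z$, and apply Lemma \ref{lem:AddFactor} to $\xi=Y\times W$. By \eqref{eqn:Inherit}, a member of $\cF(Y')$ with image $H$ gives a splitting of the extension over $H$.
\end{proof}

We identify $H^2(G;\bbF_2)$ with the space of quadratic forms on $G$. Restriction of cohomology classes to a subgroup is then restriction of forms.

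\begin{proposition}\label{pro:Start}
For every $s\geq 1$, there is a $G$-tower of length $\lceil 2r/(s+2)\rceil$ whose isotropy rank is at most $s$.
\end{proposition}

\begin{proof}
Put $a=\lceil 2r/(s+2)\rceil$, and choose quadratic forms $q_1,\dots,q_a$ on $G$ uniformly and independently. On a fixed subgroup of rank $s+1$, they all vanish with probability
\[
2^{-a(s+1)(s+2)/2}\leq 2^{-r(s+1)}.
\]
There are fewer than $2^{r(s+1)}$ such subgroups. Hence the forms can be chosen so that they do not vanish simultaneously on any subgroup of rank $s+1$.

Starting from $(G,\mathrm{pt})$, apply Lemma \ref{lem:KillClass} successively to $\pi^*q_1,\dots,\pi^*q_a$. These classes vanish on $V=\ker\pi$ at every stage. In the resulting tower, each member of $\cF(Y)$ maps isomorphically onto a subgroup of $G$ on which all the $q_i$ vanish.
\end{proof}


\section{Equivariant vector bundles with prescribed fibers}\label{sect:Bundles}

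In this section we construct the bundles used in the steps of the second kind. They are cokernels of equivariant monomorphisms between product bundles.

For representations $P$ and $Q$ of a finite group $\Gamma$, let $\Mon(Q,P)$ be the space of injective linear maps $Q\to P$, with the conjugation action. If $\lambda$ is an irreducible character of a subgroup $H\leq\Gamma$, let $m_\lambda(P)$ be its multiplicity in $\res^\Gamma_HP$.

\begin{lemma}\label{lem:Stable}
Let $(Y,A)$ be a finite $\Gamma$-CW-pair. Suppose that
\[
m_\lambda(P)-m_\lambda(Q)\geq\dim Y
\]
for each $y\in Y\setminus A$ and each irreducible character $\lambda$ of $\Gamma_y$ that occurs in $Q$. Then every $\Gamma$-map $A\to\Mon(Q,P)$ extends to a $\Gamma$-map on $Y$.
\end{lemma}

\begin{proof}
Consider a cell $\Gamma/H\times D^j$ that is not in $A$. We have
\[
\Mon(Q,P)^H\cong\prod_\lambda\Mon\bigl(\bbC^{m_\lambda(Q)},\bbC^{m_\lambda(P)}\bigr),
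\]
where $\lambda$ runs over the irreducible characters of $H$ occurring in $Q$. For $a\geq b$, the space $\Mon(\bbC^b,\bbC^a)$ is homotopy equivalent to a complex Stiefel manifold, and is $2(a-b)$-connected. So $\Mon(Q,P)^H$ is nonempty and $(j-1)$-connected, and the map extends over the cell.
\end{proof}

This lemma does not apply at points where the two multiplicities are equal. There we use the following.

\begin{lemma}\label{lem:Torsion}
Let $L$ be a finite group and $B$ a finite $L$-CW-complex. If $x\in R(L)$ restricts to zero in $R(L_b)$ for every $b\in B$, then the image of $x$ in $K_L(B)$ has finite order.
\end{lemma}

\begin{proof}
The image of $x$ vanishes on every orbit, and hence on a closed invariant neighborhood of every orbit. Finitely many of these neighborhoods, say $B_1,\dots,B_n$, cover $B$. The class of $x$ lifts to each $K_L(B,B_i)$, so the class of $x^n$ lifts to $K_L(B,B)=0$. The ring $R(L)\otimes\bbQ$ is a finite product of fields, so $x$ is a multiple of $x^n$ in this ring. Therefore $x$ maps to zero in $K_L(B)\otimes\bbQ$.
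\end{proof}

For a function $\psi:\Gamma\to\bbQ$, an elementary abelian $2$-subgroup $E\leq \Gamma$, and a character $\lambda:E\to\{\pm1\}$, we write
\[
\langle\psi,\lambda\rangle_E=\frac1{|E|}\sum_{c\in E}\psi(c)\lambda(c).
\]

\begin{proposition}\label{pro:Bundle}
Let $(\Gamma,Y)$ be a $G$-tower, let $K$ be a normal subgroup of $\Gamma$, and let $t\geq1$. Suppose that $E_y:=\Gamma_y\cap K$ has rank at most $t$ for all $y\in Y$. Let $\psi:\Gamma\to\bbQ$ be a class function with the following properties:
\begin{enumerate}
\item $\psi(1)=1$, and $\psi(c)=0$ unless $c\in K$ and $c^2=1$;
\item $\langle\psi,\lambda\rangle_{E_y}\geq0$ for all $y\in Y$ and all characters $\lambda$ of $E_y$, and the inequality is strict if $\rk\, E_y<t$.
\end{enumerate}
Then there are an integer $N\geq1$ and a smooth $\Gamma$-vector bundle $\eta$ over $Y$ such that the $\Gamma_y$-representation $\eta_y$ has character $N\psi|_{\Gamma_y}$ for every $y\in Y$. As a nonequivariant bundle, $\eta$ is stably trivial.
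\end{proposition}

\begin{proof}
Characters take integer values on elements of order at most two. So, by (1), the inner product of $\psi$ with each irreducible character of $\Gamma$ is rational. Hence $N\psi=\chi_P-\chi_Q$ for some $N\geq1$ and some representations $P$ and $Q$ of $\Gamma$. For a character $\lambda$ of the elementary abelian group $\Gamma_y$, we have
\begin{equation}\label{eqn:Difference}
m_\lambda(P)-m_\lambda(Q)=\frac{N}{[\Gamma_y:E_y]}\,\langle\psi,\lambda|_{E_y}\rangle_{E_y}\geq0 .
\end{equation}
We are free to replace $N,P,Q$ by a common multiple, and to add the same representation to $P$ and $Q$. In particular, we may assume that every positive difference in \eqref{eqn:Difference} is at least $\dim Y$. We will construct a $\Gamma$-map $Y\to\Mon(Q,P)$.

Let $\Sigma$ be the set of those subgroups $E_y$ that have rank $t$. It is closed under conjugation. If $E\in\Sigma$ and $y\in Y^E$, then $E\leq E_y$, and so $E=E_y$. It follows that the fixed sets $Y^E$, for $E\in\Sigma$, are pairwise disjoint, and that $\Gamma_y\leq N_\Gamma(E)$ for $y\in Y^E$. Their union is therefore
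\[
A=\coprod_{E}\ \Gamma\times_{N_\Gamma(E)}Y^E,
\]
where $E$ runs over representatives of the conjugacy classes in $\Sigma$. An equivariant triangulation of $Y$ (see \cite{Illman-1978}) makes $(Y,A)$ a finite $\Gamma$-CW-pair.

Fix one of these representatives $E$, and put $L=N_\Gamma(E)$. For any representation $W$ of $\Gamma$, write $W=W_0\oplus W_+$. Here $W_0$ is the sum of the $E$-eigenspaces belonging to the characters $\lambda$ with $\langle\psi,\lambda\rangle_E=0$, and $W_+$ is the sum of the other eigenspaces. Since $\psi$ is a class function, both summands are $L$-invariant.

By \eqref{eqn:Difference}, the representations $P_0$ and $Q_0$ have isomorphic restrictions to $\Gamma_y=L_y$ for each $y\in Y^E$. Lemma \ref{lem:Torsion} shows that, after passing to a common multiple of $N,P,Q$, the bundles $Y^E\times P_0$ and $Y^E\times Q_0$ have the same class in $K_L(Y^E)$. Every equivariant bundle over a compact space is a summand of a product bundle \cite[Proposition 2.4]{Segal-1968}. Consequently there is an isomorphism of $L$-bundles
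\[
Y^E\times(Q_0\oplus W)\cong Y^E\times(P_0\oplus W),
\]
where $W$ is a sufficiently large multiple of the regular representation of $\Gamma$. This isomorphism preserves $E$-eigenspaces, so it restricts to an isomorphism with $W_0$ in place of $W$. Replacing $P$ and $Q$ by $P\oplus W$ and $Q\oplus W$, we obtain an $L$-isomorphism
\begin{equation}\label{eqn:ZeroPart}
Y^E\times Q_0\cong Y^E\times P_0 .
\end{equation}
Taking further multiples and adding further common summands preserves the existence of this isomorphism. We may therefore arrange \eqref{eqn:ZeroPart} for all the representatives $E$ at once.

If $y\in Y^E$ and a character $\lambda$ of $\Gamma_y$ occurs in $Q_+$, then the difference in \eqref{eqn:Difference} is positive and equals $m_\lambda(P_+)-m_\lambda(Q_+)$. Lemma \ref{lem:Stable}, applied to the group $L$ and the pair $(Y^E,\emptyset)$, gives an $L$-map $Y^E\to\Mon(Q_+,P_+)$. Its direct sum with \eqref{eqn:ZeroPart} is an $L$-map $Y^E\to\Mon(Q,P)$. These maps determine a $\Gamma$-map $A\to\Mon(Q,P)$.

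For $y\notin A$, all the differences in \eqref{eqn:Difference} are positive by (2). So Lemma \ref{lem:Stable} extends the map to $Y$. Since $\Mon(Q,P)$ is open in $\mathrm{Hom}(Q,P)$ and $Y$ is compact, smooth approximation followed by averaging gives a smooth $\Gamma$-map $Y\to\Mon(Q,P)$. Let $\eta$ be the cokernel of the corresponding monomorphism $Y\times Q\to Y\times P$. Then $\eta\oplus(Y\times Q)\cong Y\times P$, which proves both assertions.
\end{proof}


\section{Reducing the rank of the isotropy groups}\label{sect:Reduction}

Let $\eta$ be a bundle given by Proposition \ref{pro:Bundle}. We make it a bundle for $\Gamma'=\Gamma\times Z$ by letting $Z=\{\pm1\}$ act by scalars. After replacing $\eta$ by a multiple, Lemma \ref{lem:AddFactor} gives an extension $(\Gamma\times Z,\,Y')$ by one factor, with $Y'=S(\eta)$. Define a homomorphism $w:\Gamma\times Z\to\bbF_2$ by $w(c,(-1)^e)=e$. For a unit vector $v\in\eta_y$,
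\begin{equation}\label{eqn:Fix}
(c,(-1)^e)\text{ fixes }v\quad\Longleftrightarrow\quad c\in\Gamma_y\ \text{ and }\ cv=(-1)^ev .
\end{equation}
We use this construction with two choices of $\psi$.

For a normal subgroup $K$ of $\Gamma$, let $\rk(K,Y)$ be the largest rank of a subgroup of $K$ that belongs to $\cF(Y)$. By \eqref{eqn:Inherit}, this number does not increase if we extend the tower and replace $K$ by its preimage.

\begin{lemma}\label{lem:Subgroup}
Let $(\Gamma,Y)$ be a $G$-tower, and let $K$ be a normal subgroup with $\rk(K,Y)\leq t$, where $t\geq1$. There is an extension $(\Gamma\times Z,Y')$ by one factor such that $\rk(K\times1,Y')\leq t-1$.
\end{lemma}

\begin{proof}
Put $\psi(1)=1$, put $\psi(c)=-1/(2^t-1)$ for the involutions $c\in K$, and let $\psi$ vanish elsewhere. For $E=E_y$ and a character $\lambda$ of $E$,
\[
|E|\,\langle\psi,\lambda\rangle_E=1-\frac1{2^t-1}\sum_{1\neq c\in E}\lambda(c).
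\]
This number is nonnegative, and it is zero exactly when $E$ has rank $t$ and $\lambda$ is trivial. So Proposition \ref{pro:Bundle} applies, and the resulting bundle satisfies $(\eta_y)^{E_y}=0$ whenever $E_y$ has rank $t$.

Suppose that $E\leq K$ has rank $t$ and that $E\times1$ fixes a unit vector in $\eta_y$. Then $E\leq E_y$, so $E=E_y$. This contradicts $(\eta_y)^{E_y}=0$.
\end{proof}

In the next lemma, the function $\epsilon$ is not assumed to be a homomorphism.

\begin{lemma}\label{lem:Prescribe}
Let $(\Gamma,Y)$ be a $G$-tower, let $K$ be a normal subgroup with $\rk(K,Y)\leq1$, and let $\epsilon:G\to\bbF_2$ be any function. There is an extension $(\Gamma\times Z,Y')$ by one factor such that
\[
w(c')=\epsilon(\pi(c'))
\]
for every involution $c'\in K\times Z$ that has a fixed point in $Y'$.
\end{lemma}

\begin{proof}
Put $\psi(1)=1$, put $\psi(c)=(-1)^{\epsilon(\pi(c))}$ for the involutions $c\in K$, and let $\psi$ vanish elsewhere. This is a class function because $G$ is abelian. If $E_y=1$, then $\langle\psi,1\rangle_{E_y}=1$. If $E_y=\langle c\rangle$ has order two, then
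\[
\langle\psi,\lambda\rangle_{E_y}=\tfrac12\bigl(1+\psi(c)\lambda(c)\bigr)\geq0 .
\]
So Proposition \ref{pro:Bundle} applies with $t=1$. In the second case, $c$ acts on $\eta_y$ as the scalar $\psi(c)$.

Suppose that an involution $c'=(c,(-1)^e)\in K\times Z$ fixes a unit vector in $\eta_y$. Then $c\neq1$, since $Z$ acts freely, and so $E_y=\langle c\rangle$. Now \eqref{eqn:Fix} gives $(-1)^e=\psi(c)$.
\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{pro:Step}
Let $m=\lceil\sqrt r\,\rceil$ and $s\geq1$. A $G$-tower of isotropy rank at most $s$ has an extension by $2m+s-1$ factors whose isotropy rank is at most $s-1$.
\end{proposition}

\begin{proof}
We extend the tower in three stages, and continue to write $(\Gamma,Y)$ for the current tower.

First, start with $K=\Gamma$ and apply Lemma \ref{lem:Subgroup} for $t=s,s-1,\dots,2$, each time replacing $K$ by $K\times1$. Each application doubles the index of $K$. After these $s-1$ steps, we have a normal subgroup $K$ with
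\begin{equation}\label{eqn:Index}
[\Gamma:K]=2^{s-1}\quad\text{and}\quad\rk(K,Y)\leq1 .
\end{equation}
In all later steps we replace $K$ by its full preimage, so \eqref{eqn:Index} continues to hold. We also pull back homomorphisms and cohomology classes without changing their names.

Second, choose an embedding of $G$ into the additive group of $m\times m$ matrices over $\bbF_2$. Let $x_{ji}:\Gamma\to\bbF_2$ be the homomorphism that sends $c$ to the $(j,i)$-entry of $\pi(c)$. For $0\neq g\in G$, let $i(g)$ be the index of the first nonzero column of $g$. For $i=1,\dots,m$, define
\[
\epsilon_i(g)=\begin{cases}1&\text{if $g\neq0$ and $i(g)=i$},\\0&\text{otherwise.}\end{cases}
\]
Apply Lemma \ref{lem:Prescribe} successively to $\epsilon_1,\dots,\epsilon_m$. By \eqref{eqn:Inherit}, the conclusion of each application persists in later extensions. After these $m$ steps, we have homomorphisms $w_1,\dots,w_m:\Gamma\to\bbF_2$ such that
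\begin{equation}\label{eqn:Values}
w_i(c)=\epsilon_i(\pi(c))
\end{equation}
for every $i$ and every involution $c\in K$ with a fixed point in $Y$.

Third, regard the $x_{ji}$ and $w_i$ as elements of $H^1(\Gamma;\bbF_2)$, and set
\[
\alpha_j=\sum_{i=1}^m x_{ji}\,w_i\in H^2(\Gamma;\bbF_2),\qquad j=1,\dots,m .
\]
Since the $x_{ji}$ vanish on $V$, we have $\res^\Gamma_V\alpha_j=0$. Let $c\in K$ be an involution with a fixed point, and let $u$ be the generator of $H^1(\langle c\rangle;\bbF_2)$. Then $g=\pi(c)$ is nonzero, and \eqref{eqn:Values} gives
\[
\res^\Gamma_{\langle c\rangle}\alpha_j=\Bigl(\sum_{i=1}^m x_{ji}(c)\,w_i(c)\Bigr)u^2=x_{j,i(g)}(c)\,u^2 .
\]
Column $i(g)$ of $g$ is nonzero, so this restriction is nonzero for at least one $j$.

Apply Lemma \ref{lem:KillClass} successively to $\alpha_1,\dots,\alpha_m$. The classes still vanish on $V$ at every stage. By the preceding paragraph and \eqref{eqn:Inherit}, no involution of $K$ has a fixed point in the resulting tower. Thus every $H\in\cF(Y)$ satisfies $H\cap K=1$, and therefore $|H|\leq[\Gamma:K]=2^{s-1}$. We have added $(s-1)+m+m$ factors.
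\end{proof}


\section{Proof of the Main Theorem}\label{sect:MainThm}

We first record the result of the construction for arbitrary $r$.

\begin{proposition}\label{pro:General}
For all $r,s\geq1$, the group $(\bbZ/2)^r$ acts freely and smoothly on a product of
\[
k(r,s)=\Bigl\lceil\frac{2r}{s+2}\Bigr\rceil+2s\lceil\sqrt r\,\rceil+\binom s2
\]
real projective spaces.
\end{proposition}

\begin{proof}
Start with the tower of Proposition \ref{pro:Start}, and apply Proposition \ref{pro:Step} with $s,s-1,\dots,1$ in turn. The result is a tower $(\Gamma,Y)$ of length $k(r,s)$ and isotropy rank zero. So $G$ acts freely on $Y/V$.
\end{proof}

\begin{example}
For $r=4096$ and $s=8$, we obtain $k=820+1024+28=1872$. Here $\sum_i\mu(n_i)\leq2k=3744<r$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Take $r=s^4$. We have
\[
\frac{2s^4}{s+2}=2s^3-\frac{4s^3}{s+2}\leq2s^3-\binom s2,
\]
and the right-hand side is an integer. Hence $k(s^4,s)\leq4s^3$. We add copies of $\bbR P^3$ with trivial action to bring the number of factors to exactly $4s^3$. This does not affect any of the assertions, so it remains to check the two assertions about homology for $X=Y/V$.

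The manifold $Y$ is obtained from a point by repeatedly taking sphere bundles of equivariant complex vector bundles. Such actions preserve the orientations of the fibers. By induction, the Gysin sequence shows that each element of $\Gamma$ acts unipotently on $H^*(Y;\bbQ)$. Since $\Gamma$ is finite, it acts trivially. Therefore $G$ acts trivially on $H^*(X;\bbQ)\subseteq H^*(Y;\bbQ)$.

Let $D$ be the product of $G$ and the groups $Z$ introduced by Lemmas \ref{lem:Subgroup} and \ref{lem:Prescribe}. It is an elementary abelian quotient of $\Gamma$. Every class to which we applied Lemma \ref{lem:KillClass} was inflated from the corresponding quotient at that stage. Thus $\Gamma$ is a fiber product over $D$ of central extensions of $D$, and so $[\Gamma,\Gamma]$ is central. Since $Y$ is simply connected, $H_1(X;\bbF_2)\cong V$, with $G$ acting by conjugation. The equality $[\Gamma,[\Gamma,V]]=1$ says that $(g-1)(h-1)=0$ on this module for all $g,h\in G$.
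\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Growth}]
For $k\geq4$, the lower bound follows from Theorem \ref{thm:Main} with $s=\lfloor(k/4)^{1/3}\rfloor$, after adding factors with trivial action. For $k<4$, the lower bound is zero.

For the upper bound, let $X\simeq\prod_{i=1}^k\bbR P^{n_i}$, with all $n_i\geq1$, be a finite free $G$-CW-complex. Let $Y\to X$ be the covering corresponding to the kernel of $\pi_1(X)\to V:=H_1(X;\bbF_2)\cong(\bbZ/2)^k$. Then $Y$ is a finite complex homotopy equivalent to a product of $k$ spheres. The kernel is characteristic, so $Y\to X/G$ is a regular covering, and its group $\Gamma$ is an extension of $G$ by $V$.

VandeBogert \cite{VandeBogert-2026} proved that a free action of $(\bbZ/2)^d$ on a finite complex homotopy equivalent to a product of $k$ spheres has $d\leq k$. Hence $\Gamma$ has no elementary abelian subgroup of rank $k+1$.

Let $G_0$ be the kernel of the action of $G$ on $V$. Its preimage in $\Gamma$ centralizes $V$, and so contains no involution outside $V$. Squaring therefore defines a quadratic map $G_0\to V$ with no nontrivial zero. By the Chevalley--Warning theorem, $\rk\, G_0\leq2k$.

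The operators $g-1$, for $g\in G$, span a commutative nilpotent subalgebra $J$ of $\mathrm{End}(V)$. By the Schur--Jacobson theorem \cite{Jacobson-1944}, a commutative algebra of $k\times k$ matrices over a field has dimension at most $\lfloor k^2/4\rfloor+1$. Applying this to $\bbF_2\cdot1\oplus J$ gives $\dim J\leq k^2/4$. The map $g\mapsto g-1$ embeds the set $G/G_0$ in $J$, so $\rk(G/G_0)\leq k^2/4$. We conclude that $r\leq k^2/4+2k$.
\end{proof}

It remains open whether the exponent $4/3$ in Corollary \ref{cor:Growth} is optimal. Proposition \ref{pro:Step} uses about $2\sqrt r$ factors to lower the isotropy rank by one. If $O(\sqrt r)$ factors were enough to halve the isotropy rank, the same strategy would give $F(k)\geq k^{2-o(1)}$.


\end{document}
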